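\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\def\M{\mathcal M}\def\N{\mathcal N}\def\E{\mathcal E}\def\A{\mathcal A}
\def\C{\mathcal C}\def\V{\mathcal V}\def\W{\mathcal W}
\def\ot{\otimes}\def\bt{\boxtimes}\def\g{\gamma}\def\unit{\mathbf 1}
\def\id{\mathrm{id}}\def\op{\mathrm{op}}\def\rev{\mathrm{rev}}
\def\Iso{\operatorname{Iso}}\def\Aut{\operatorname{Aut}}\def\Eq{\operatorname{Eq}}
\def\Surj{\mathcal Surj}\def\Corel{\mathcal Corel}

\begin{document}

\title[Plus constructions and reconstruction]{Plus constructions of monoidal categories: Feynman categories, cubicality, and reconstruction}
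\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which symmetric monoidal categories $\M$ have a Feynman category as their standard plus construction $\M^+$, and how much of $\M$ this Feynman category remembers. With no hypothesis on $\M$, we compute the underlying groupoid of $\M^+$. We deduce necessary and sufficient conditions for $\M^+$ to be a unique factorization category (UFC), a Feynman category, or a cubical Feynman category. These sharpen, and partly correct, a theorem of Kaufmann and Monaco.

We then reconstruct a UFC from the abstract symmetric monoidal category $\M^+$. Every equivalence $\M^+\simeq\N^+$ of plus constructions of UFCs arises, in an essentially unique way, by reversing the arrows in a direct factor of $\M$ and applying an equivalence to $\N$. Two five--element posets show that this fails without unique factorization.
\end{abstract}

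\maketitle

\section*{Introduction}

The plus construction of Baez and Dolan \cite{BD} turns the operations of an operad into the colors of a new one. It was adapted to Feynman categories (FCs) in \cite{KW}. Kaufmann and Monaco \cite{KM} defined a standard plus construction $\M^+$ for every symmetric monoidal category $\M$, and asked from which $\M$ a given FC can arise. Their main structural theorem \cite[\S4.2]{KM} asserts three things. If $\M$ is a prehereditary unique factorization category (UFC), then $\M^+$ is an FC. This FC is cubical. Conversely, if $\M^+$ is an FC, then $\M$ is a prehereditary UFC whose basic morphisms are the basic objects of $\M^+$. For other UFCs the theorem gives only generators. Further developments and examples are in \cite{KM2,Mo}.

The converse describes the morphisms of $\M$ as a groupoid, but it does not recover their sources, their targets or their composition. Our main result is that $\M^+$ determines all of these, up to one ambiguity. A UFC splits into blocks, and for a set $S$ of blocks we let $\M^S$ be the UFC in which these blocks are replaced by their opposites. For all UFCs $\M$ and $\N$, prehereditary or not, we prove
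\[
\Eq(\M^+,\N^+)\;\simeq\;\coprod_{S}\Eq(\M^S,\N),
\]
where $\Eq$ is the groupoid of symmetric monoidal equivalences. The equivalences on the left are not assumed to respect generators, graphs or any other additional structure.

We also decide, for arbitrary $\M$, when $\M^+$ is an FC. The new point is that the plus construction kills the $\ot$--invertible objects. Let $\bar\M$ be the quotient of $\M$ by these objects. Then $\M^+$ is a UFC if and only if $\bar\M$ is a UFC and an explicit condition on $\Aut(\unit)$ holds, which is vacuous when this group is trivial. This is also exactly when $\M^{++}$ is an FC. In this situation $\M^+$ is an FC if and only if every connected pair of morphisms of $\bar\M$ has a basic composite. It is a cubical FC if and only if $\bar\M$ is the free symmetric monoidal category on a category. Together with reconstruction, this lists all symmetric monoidal categories having a given FC as plus construction, once one of them is known.

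These criteria require changes to the theorem of \cite{KM}, see Example \ref{ex:corr}. Its converse holds only modulo invertible objects, pairs composing to $\id_\unit$ must be excluded, and cubicality already fails for finite sets and surjections. In particular, the Koszulness theorem for cubical FCs \cite{KW2} does not apply to $\M^+$ in general.

The condition on connected pairs is not ours. It is the $1$--categorical case of the definition of $\infty$--properads by Barkan and Steinebrunner \cite{BS}, who also point out the role of closed components in the comparison with UFCs; see also \cite{BH}. The idea of decomposing the generators of $\M^+$ into connected components is from \cite{KM}. We treat the non--unital construction for ordinary categories. We do not treat enrichments, and we do not give axioms on an abstract FC for being a plus construction.

\subsection*{Outline}
In \S\ref{sec:pic} we compute $\Iso(\M^+)$ and compare $\M^+$ with $\bar\M^+$. In \S\ref{sec:ufc} we describe the plus construction of a UFC by string diagrams, characterize its generators intrinsically, and prove the criteria, Theorem \ref{thm:criteria}. In \S\ref{sec:rec} we recover the identities of $\M$ and their actions inside $\M^+$. This leads to the reconstruction Theorem \ref{thm:rec}. We end with examples showing that reconstruction extends neither to all monoidal categories nor to the unital plus construction.

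\section{Plus constructions and invertible objects}\label{sec:pic}

\subsection{Preliminaries}
\subsubsection{Notation and conventions}
Categories are essentially small and enriched in sets. Monoidal means symmetric monoidal, and monoidal functors are strong. We suppress associators, unit constraints and the structure isomorphisms of functors. The commutator is denoted by $C$, and $\C^\bt$ is the free monoidal category on $\C$. A monoidal groupoid is \emph{free} if it is equivalent to some $\W^\bt$. The objects isomorphic to those of $\W$ are then the $\ot$--indecomposable ones, and are called \emph{basic}.

For a monoidal category $\M$, let $X_n=X_n(\M)$ be the monoidal groupoid of chains of $n$ composable morphisms. Thus $X_0=\Iso(\M)$. A morphism $\phi\to\phi'$ of $X_1$ is a pair of isomorphisms $(\sigma,\tau)$ with $\tau\phi=\phi'\sigma$. We write $s\phi$ and $t\phi$ for source and target, and $I_x$ for $\id_x$ regarded as an object of $X_1$. The functor $x\mapsto I_x$ is fully faithful, and we abbreviate $(\sigma,\sigma)$ to $\sigma$.

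Following \cite[\S2]{KM}, $\M$ is a \emph{UFC} if $X_1$ is free, and an \emph{FC} is a UFC in which every basic morphism has indecomposable target. Freeness is meant literally, and not relative to a ground monoid. A \emph{proper degree function} assigns non--negative integers to morphisms, is additive under $\circ$ and $\ot$, vanishes exactly on isomorphisms, and is such that the morphisms of degree at most $1$ generate. A \emph{cubical} FC has such a function for which the factorizations of a degree $n$ morphism into degree $1$ morphisms form, up to isomorphism, a torsor under the $n$--th symmetric group, compatibly with composition.

\subsubsection{The standard plus construction}
\begin{df}[{\cite[\S\S1.2--1.3]{KM}}]
An \emph{indexing datum} for $\M$ in a monoidal category $\E$ consists of a monoidal functor $D:X_1\to\E$ and a monoidal natural transformation $\g_{\psi,\phi}:D\psi\ot D\phi\to D(\psi\phi)$ of functors on $X_2$, such that
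\begin{equation}\label{eq:ass}
\g_{\chi\psi,\phi}(\g_{\chi,\psi}\ot1)=\g_{\chi,\psi\phi}(1\ot\g_{\psi,\phi}).
\end{equation}
The \emph{standard plus construction} $\M^+$ is obtained from $X_1$ by adjoining the $\g_{\psi,\phi}$ subject to these conditions. So monoidal functors $\M^+\to\E$ correspond to indexing data.
\end{df}

\noindent{\sc NB:} As usual, monoidality includes $\g_{I_\unit,I_\unit}=1$.

\smallskip
For $\phi:x\to y$ we put
\[
m_x=\g_{I_x,I_x},\qquad \lambda_\phi=\g_{I_y,\phi},\qquad \rho_\phi=\g_{\phi,I_x}.
\]
By \eqref{eq:ass}, $m_x$ is an associative multiplication, $\lambda_\phi$ is a left action and $\rho_\phi$ is a right action. There is an isomorphism $\rev:\M^+\to(\M^\op)^+$ which fixes objects, sends $(\sigma,\tau)$ to $(\tau^{-1},\sigma^{-1})$, and sends $\g_{\psi,\phi}$ to $\g_{\phi,\psi}C$.

\subsection{Dividing out the invertible objects}
Let $\A\subset X_0$ be the full subgroupoid of $\ot$--invertible objects. Recall that every monoidal transformation between monoidal functors on $\A$ is invertible.

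Given a monoidal functor $\A\to\C$, we write $\C/\A$ for Quillen's construction $\langle\A,\C\rangle$ \cite{Gr}. It has the objects of $\C$. A morphism $c\to c'$ is a class $[a,f]$ with $a\in\A$ and $f:a\ot c\to c'$, where $[a,f]=[a',f(\alpha\ot1)]$ for $\alpha:a'\to a$ in $\A$. Composition is $[b,g][a,f]=[b\ot a,g(1\ot f)]$, and the tensor product is induced by that of $\C$. The morphisms $u_a=[a,\id]:\unit\to a$ form a monoidal transformation, and $[a,f]=f(u_a\ot1)$. By this formula, extending a monoidal functor $D$ from $\C$ to $\C/\A$ amounts to choosing a monoidal transformation $\unit\to D|_\A$.

We put $\bar\M=\M/\A$. Using constant chains, we also form the groupoids $X_n/\A$.

\begin{lem}\label{lem:u}
For every indexing datum there is a unique monoidal transformation $u_a:\unit\to D(I_a)$ on $\A$ with $m_a(u_a\ot u_a)=u_a$.
\end{lem}
\begin{proof}
As $u_a$ has to be invertible, the equation is equivalent to $m_a(u_a\ot1)=1$. The transformation $m_a$ is monoidal on $\A$, hence invertible, and $D(I_a)$ is $\ot$--invertible. So there is exactly one $u_a$ with $u_a\ot1=m_a^{-1}$. By uniqueness it is natural and monoidal.
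\end{proof}

For the universal datum this gives a monoidal functor $J:X_1/\A\to\M^+$ which is the identity on objects.

Call a chain \emph{trivial} if it consists of isomorphisms between objects of $\A$, that is, if it is isomorphic to a constant chain on an object of $\A$. These are exactly the $\ot$--invertible chains. Indeed, suppose $\phi\ot\phi'\simeq I_\unit$. Then all sources and targets lie in $\A$, and the two ways to write $\phi\ot\phi'$ as a composite of $\phi\ot1$ and $1\ot\phi'$ show that $\phi$ is split mono and split epi. Hence a tensor product of chains is trivial if and only if both factors are.

\begin{prop}\label{prop:iso}
For every monoidal category $\M$, the functor $J$ identifies $X_1/\A$ with $\Iso(\M^+)$. A morphism that has an expression involving a $\g_c$ with $c$ non--trivial is not invertible. Any two $\ot$--invertible objects of $\M^+$ are uniquely isomorphic.
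\end{prop}
\begin{proof}
In $X_1/\A$ each trivial object is isomorphic to $I_\unit$. An automorphism of $I_\unit$ has the form $[a,\alpha]$ with $\alpha:a\simeq\unit$, so it is the identity. Thus any two trivial objects are uniquely isomorphic in $X_1/\A$.

Form $\E$ from $X_1/\A$ by adding to every hom--set an element $0$ which is absorbing for $\circ$ and $\ot$. Let $D:X_1\to\E$ be the evident functor. Let $\g_c$ be the unique isomorphism if $c$ is trivial, and $0$ otherwise. In each naturality, monoidality or associativity equation, either both sides are $0$, or both are isomorphisms between trivial objects. So this is an indexing datum, and it defines $K:\M^+\to\E$. The composite $KJ$ is the inclusion: this is clear on $X_1$, and holds on the $u_a$ by uniqueness. Hence $J$ is faithful.

Every morphism $f$ of $\M^+$ is a composite of morphisms of $X_1$ and morphisms $\g_c\ot1$. If $f$ is invertible then $Kf\neq0$, so all these $c$ are trivial. For such $c$, the morphism $\g_c$ agrees up to morphisms of $X_1$ with some $m_a=(u_a\ot1)^{-1}$. Thus $f$ lies in the image of $J$. Finally, an object which is $\ot$--invertible in $X_1/\A$ is $\ot$--invertible in $X_1$, hence trivial.
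\end{proof}

\begin{df}
The abelian group $U=\Aut(\unit)$ acts on the hom--sets of $\M$ by tensoring. Let $U_\phi$ be the stabilizer of $\phi$, and let $U_x=U_{\id_x}$. We say that $\M$ has \emph{tame scalars} if $U_\phi=U_xU_y$ for every $\phi:x\to y$.
\end{df}

\noindent{\sc NB:} The inclusion $U_xU_y\subset U_\phi$ always holds. Scalars are tame whenever $U$ acts freely, and in particular if $U$ is trivial.

\begin{prop}\label{prop:bar}
If $X_1/\A$ is free, then $\M$ has tame scalars. If $\M$ has tame scalars, then $X_1/\A\simeq X_1(\bar\M)$ and $\M^+\simeq\bar\M^+$.
\end{prop}
\begin{proof}
Consider the projections $p_n:X_n/\A\to X_n(\bar\M)$. They are essentially surjective. For instance, the pair $([b,g],[a,f])$ is isomorphic to the image of $b\ot a\ot x\to b\ot y\to z$, and longer chains are treated in the same way.

They are also full. If $[a,f]$ is invertible, then $f$ is split mono and split epi, hence invertible. So an isomorphism between the images of two chains has components $[a_i,\sigma_i]$ with $\sigma_i$ invertible. The commutativity of the $i$--th square in $\bar\M$ provides an isomorphism $a_{i-1}\simeq a_i$ making it commute in $\M$. Changing representatives successively, we make all $a_i$ equal to $a_0$ and all squares commute in $\M$.

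An automorphism of $\phi:x\to y$ killed by $p_1$ has a representative $\kappa_r=(\id_x,r\cdot\id_y)$ with $r\in U_\phi$, and all $\kappa_r$ are killed. Now $\kappa_r$ is the identity of $X_1/\A$ if and only if it equals $(r'\cdot\id_x,r'\cdot\id_y)$ for some $r'\in U$, that is, if and only if $r\in U_xU_y$. So $p_1$ is an equivalence if and only if the scalars are tame. Moreover $\kappa_r\ot1=1\ot\kappa_r$ on $\phi\ot\phi$. In a free monoidal groupoid this forces $\kappa_r=1$, which proves the first claim.

Assume that $p_1$ is an equivalence. Restriction along the full and essentially surjective functor $p_2$ is bijective on natural transformations, and \eqref{eq:ass} can be tested after restriction along $p_3$. Hence indexing data for $\bar\M$ are equivalent to indexing data $(D,\g)$ for $\M$, together with an extension of $D$ to $X_1/\A$ for which $\g$ is natural on $X_2/\A$. An extension is a monoidal transformation $u$, and the additional naturality says $m_a(u_a\ot u_a)=u_a$. By Lemma \ref{lem:u} there is exactly one such $u$, and so it is respected by isomorphisms of data. Therefore $\M^+$ and $\bar\M^+$ have the same universal property.
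\end{proof}

\section{UFCs, Feynman categories and cubicality}\label{sec:ufc}

\subsection{Connected chains}
In \S\S2.1--2.3, $\M$ is a UFC and $\W$ is its groupoid of basic morphisms. The facts in this subsection are known, cf.\ \cite[\S\S2.2--2.3]{KM} and \cite{BS}. We include the short arguments.

\begin{lem}\label{lem:obj}
The groupoid $X_0$ is free, and $I_v$ is basic for each basic object $v$. No basic morphism has both source and target isomorphic to $\unit$.
\end{lem}
\begin{proof}
The number of basic factors of $I_x$ is additive and vanishes only for $x\simeq\unit$. So each object is a product of indecomposable ones. Let $v$ be indecomposable. If $I_v$ had two or more basic factors, one of them would have source $\unit$. Exchanging its two copies in $I_v\ot I_v=I_{v\ot v}$ would give a non--trivial automorphism with trivial source component, which is impossible. So $I_v$ is basic, and $X_0$ is equivalent to the full subgroupoid of $\W^\bt$ on words in the $I_v$. Finally, if $w:\unit\to\unit$, then the commutator of $w\ot w$ is the identity, so $w$ is not basic.
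\end{proof}

We may thus assume that $X_0=\V^\bt$, so that objects are words. The letters of $s\phi$ are the \emph{inputs} of $\phi$, and those of $t\phi$ are its \emph{outputs}. The \emph{type} of $\phi$ is the pair of their numbers. Here $\A$ is trivial, so $\Iso(\M^+)=X_1\simeq\W^\bt$ by Proposition \ref{prop:iso}.

The \emph{graph} of a chain has as vertices the basic factors of its entries. Each letter of an intermediate object is an edge, joining the factor which has it as an output to the factor which has it as an input. A chain is \emph{connected} if its graph is non--empty and connected. After sorting letters by components, each chain is a tensor product of connected ones. Since $X_0$ and $X_1$ are free, an isomorphism of chains induces an isomorphism of graphs. Hence it is uniquely a permutation of components followed by a product of isomorphisms of components. So \emph{$X_n$ is free on the connected chains} for $n\geq1$.

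\begin{df}
A connected pair $(\psi,\phi)$ is \emph{unary} if it has one vertex, and \emph{closed} if $\psi\phi=I_\unit$. A UFC is \emph{properadic} if every connected pair has a basic composite.
\end{df}

\noindent{\sc NB:} The prehereditary condition in the form of \cite[\S2.3]{KM} also allows closed pairs.

\subsection{String diagrams}
As $X_1$, $X_2$ and $X_3$ are free, an indexing datum can be specified and checked on connected chains. So $\M^+$ has the following presentation as a monoidal category. The objects are generated by those of $\W$. There is a generator for each morphism of $\W$. For each connected pair $(\psi,\phi)$ there is a generator, called a \emph{$\g$--box}, from the basic factors of $\psi\ot\phi$ to those of $\psi\phi$. The relations are
\begin{itemize}
\item[(R1)] the composition and identities of $\W$;
\item[(R2)] naturality of $\g$ for isomorphisms of connected pairs;
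\item[(R3)] equation \eqref{eq:ass} for connected triples, with each $\g$ expanded into $\g$--boxes.
\end{itemize}
The morphisms of a monoidal category on free generators are the isomorphism classes of acyclic string diagrams with labeled boundary \cite[Ch.~2]{JS}. Morphisms of $\M^+$ are therefore such diagrams, modulo replacing one side of a relation by the other. We call their edges \emph{strands}.

\begin{prop}\label{prop:ufc}
If $\M$ is a UFC, then $\M^+$ is a properadic UFC whose basic morphisms are the classes of connected diagrams. It is an FC if and only if $\M$ is properadic.
\end{prop}
\begin{proof}
Every generator has an incoming strand, so each component of a diagram meets the source.

Both sides of each relation are connected. This is clear for (R1) and (R2). For the left side of \eqref{eq:ass}, it suffices to connect the source strands of any two adjacent vertices of $(\chi,\psi,\phi)$. Adjacent factors of $\chi$ and $\psi$ enter the same box of $\g_{\chi,\psi}$. Suppose that a letter joins a factor $p$ of $\psi$ to a factor $q$ of $\phi$. Then $p$ enters a box of $\g_{\chi,\psi}$, and one outgoing strand of this box is the factor of $\chi\psi$ having that letter as an input. This strand and $q$ enter the same box of $\g_{\chi\psi,\phi}$. The right side is symmetric.

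Consequently a relation acts within one component and does not change its boundary. A morphism is thus a partition of the boundary strands, together with a class of connected diagrams for each part. The isomorphisms of $\M^+$ are those of $\W^\bt$, and they respect this decomposition. So $X_1(\M^+)$ is free on the classes of connected diagrams. Gluing connected diagrams along a connected graph gives a connected diagram, so $\M^+$ is properadic.

If $\M$ is properadic, each generator has one outgoing strand. Connected diagrams are then rooted trees, and $\M^+$ is an FC. Otherwise some $\g$--box is a basic morphism whose target is not basic.
\end{proof}

\subsection{Atoms}
We now show that the $\g$--boxes do not depend on the presentation.

\begin{df}
An \emph{atom} of $\M^+$ is a non--invertible basic morphism $f$ with the following property. Whenever $f$ is built from basic morphisms by composition, tensor products and commutators, one of them is isomorphic to $f$ in $X_1(\M^+)$.
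\end{df}

Monoidal equivalences preserve atoms.

\begin{prop}\label{prop:atoms}
The atoms of $\M^+$ are the morphisms isomorphic to $\g_c$ for a connected pair $c$. If $c$ is neither unary nor closed, then every diagram for $\g_c$ has exactly one $\g$--box.
\end{prop}
\begin{proof}
Since the $\g$--boxes and isomorphisms generate, each atom is isomorphic to a $\g$--box. Each $\g$--box is basic, and it is non--invertible by Proposition \ref{prop:iso}.

The vertex $w$ of a unary pair has no outputs or no inputs, but not both. The corresponding box $e_w$ is $\lambda_w$ or $\rho_w$, respectively. It is an endomorphism of $w$ which is natural in $w$. We sort the relations (R3) by the objects $y=t\phi$ and $z=t\psi$.
\begin{itemize}
\item[(a)] Both are non--empty. Then each side has at least two non--unary $\g$--boxes.
\item[(b)] Exactly one is empty, say $y$; the other case is symmetric. Connectedness forces $\phi=I_\unit$, and $(\chi,\psi)$ is connected. The relation reads $\rho_{\chi\psi}\g_{\chi,\psi}=\g_{\chi,\psi}(1\ot\rho_\psi)$. Here $\rho_\psi$ and $\rho_{\chi\psi}$ are products of unary boxes. The first product is non--empty, and the second is empty exactly when $(\chi,\psi)$ is closed.
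\item[(c)] Both are empty. The triple has one vertex $w$, and the relation is $e_we_w=e_w$.
\end{itemize}
By (b) and its mirror image, a closed box absorbs the product of the idempotents $e_w$ on either level. By (c), it then absorbs each one separately.

Call a connected diagram \emph{elementary} if it has a $\g$--box, called principal, such that either there is no other $\g$--box, or the principal box is unary or closed and all other $\g$--boxes are unary. By the above, an elementary diagram represents a morphism isomorphic to its principal box.

Elementary diagrams are stable under the relations. This is clear for (R1) and (R2). No side of a relation (a), or of a relation (b) with a non--closed pair, can occur in an elementary diagram. The remaining relations only add or remove unary boxes next to a closed or unary box. If the principal box is neither unary nor closed, no relation (R3) applies at all, which proves the second claim.

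Suppose that $\g_c$ is built from basic morphisms $f_i$. Substituting connected diagrams for the $f_i$ gives a diagram for $\g_c$, which must be elementary. The diagram of the $f_i$ containing the principal box is elementary with the same principal box. Hence $f_i\simeq\g_c$.
\end{proof}

\subsection{Structural results for arbitrary monoidal categories}

\begin{thm}\label{thm:criteria}
Let $\M$ be any monoidal category.
\begin{enumerate}
\item The following are equivalent: (a) $\M$ has tame scalars and $\bar\M$ is a UFC; (b) $\Iso(\M^+)$ is free; (c) $\M^+$ is a UFC; (d) $\M^+$ is a properadic UFC; (e) $\M^{++}$ is an FC. In this case $\M^+\simeq\bar\M^+$.
\item $\M^+$ is an FC if and only if $\M$ has tame scalars and $\bar\M$ is a properadic UFC.
\item The following are equivalent: (a) $\M^+$ is a cubical FC; (b) $\M^+$ is a UFC with a proper degree function; (c) $\M$ has tame scalars and $\bar\M\simeq\C^\bt$ for some category $\C$.
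\end{enumerate}
\end{thm}
\begin{proof}
(1) Propositions \ref{prop:bar} and \ref{prop:ufc} give (a)$\Rightarrow$(d)$\Rightarrow$(e) and the last sentence. By Proposition \ref{prop:iso}, the invertible objects of $\M^+$ form a contractible groupoid. The same proposition applied to $\M^+$ then gives $\Iso(\M^{++})\simeq X_1(\M^+)$, so (e)$\Rightarrow$(c). Lemma \ref{lem:obj} gives (c)$\Rightarrow$(b), and Propositions \ref{prop:iso} and \ref{prop:bar} give (b)$\Rightarrow$(a).

(2) follows from (1) and Proposition \ref{prop:ufc}.

(3) Clearly (a)$\Rightarrow$(b). Assume (b). By (1) we may take $\M$ to be a UFC. Let $c$ be connected and neither unary nor closed. Write $\g_c$ in terms of morphisms of degree $0$ and $1$. Each one of degree $1$ needs a $\g$--box, so $\deg\g_c=1$ by Proposition \ref{prop:atoms}. In particular $\deg m_v=1$ for every letter $v$.

Let $w$ be basic, and let $y=tw$ have $n$ letters. The equation
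\[
\lambda_w(1\ot\lambda_w)=\lambda_w(m_y\ot1)
\]
gives $\deg\lambda_w=n$. As $\lambda_w$ is not invertible, $n\geq1$. Then $(I_y,w)$ is connected and neither unary nor closed, so $n=1$. The same argument with $\rho_w$ shows that $w$ has one input. Thus all basic morphisms have type $(1,1)$, and $\M\simeq\C^\bt$ for the full subcategory $\C$ on the letters.

Finally, assume (c). The connected chains of $\C^\bt$ are the chains of $\C$. So (R1)--(R3) present the categorical plus construction $\mathcal Pl(\C)$ for the standard pointing, which is a cubical FC by \cite[\S3.2]{KM}. Its basic morphisms are decorated linear graphs, the degree counts edges, and factorizations into degree $1$ morphisms are orderings of the edges.
\end{proof}

\begin{ex}\label{ex:corr}
Let $\Surj$ be the FC of finite sets and surjections.
\begin{enumerate}
\item Regard $\mathbb Z/2$ as a discrete monoidal category and let $\M=\Surj\times\mathbb Z/2$. Its ground monoid is trivial and $\M^+\simeq\Surj^+$ is an FC, but $\M$ is not a UFC.
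\item $\Surj^+$ has no proper degree function. It corepresents non--unital operads in the sense of May. The familiar cubical FC of trees corepresents operads with partial compositions, and these two notions differ in the absence of units \cite{Ma}.
\item The category $\Corel$ of corelations, whose morphisms $S\to T$ are partitions of $S\amalg T$, is a prehereditary UFC. It has the closed pair $\emptyset\to\{*\}\to\emptyset$. So $\Corel^+$ is not an FC, while $\Corel^{++}$ is one. The same conclusion holds for the UFC of spans of finite sets.
\end{enumerate}
\end{ex}

\section{Wirings and reconstruction}\label{sec:rec}

Up to and including Theorem \ref{thm:rec}, $\M$ and $\N$ are UFCs whose objects are words.

\subsection{Wirings}
The following invariant is a form of the groupoid colored ghost graph of \cite{KW} and \cite[\S5]{KM}.

\begin{df}
A \emph{wiring} from $\phi:x\to y$ to $\phi':x'\to y'$ is an isomorphism $x'\ot y\to x\ot y'$ of $\V^\bt$ which sends no letter of $x'$ to a letter of $y'$. It consists of \emph{wires} between letters, each labeled by a morphism of $\V$. Wires from $y$ to $x$ are \emph{internal}. The letters of $x'$ and $y'$ are the \emph{outer} inputs and outputs.
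\end{df}

Wirings compose by concatenating wires and composing labels. The condition on $x'$ is preserved and prevents closed loops. With disjoint union they form a monoidal category. Send $(\sigma,\tau)$ to the wiring $\sigma^{-1}\ot\tau$. Send $\g_{\psi,\phi}$ to the wiring with identity wires from the outer inputs to the inputs of $\phi$, from the outputs of $\phi$ to the inputs of $\psi$, and from the outputs of $\psi$ to the outer outputs. This is natural and monoidal, and both sides of \eqref{eq:ass} connect $\phi,\psi,\chi$ in series. So it is an indexing datum, and every morphism of $\M^+$ has a wiring. An isomorphism is determined by its wiring.

\begin{lem}\label{lem:wire}
Let $\phi:x\to y$, $\psi:y\to z$ and $\chi:x\to z$, with $y$ non--empty. If an atom $g:\psi\ot\phi\to\chi$ has the same labeled wires as $\g_{\psi,\phi}$, then $\chi=\psi\phi$ and $g=\g_{\psi,\phi}$.
\end{lem}
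\begin{proof}
Write $g=\alpha\g_{\psi',\phi'}\delta$ with $\alpha,\delta$ invertible and $(\psi',\phi')$ connected. This pair has an edge, so each of its vertices lies on an edge. A basic factor sent into $\psi'$ by $\delta$ therefore has an input on an internal wire, and so belongs to $\psi$. Likewise, a factor sent into $\phi'$ belongs to $\phi$. Thus $\delta=(\sigma_1,\tau_1)\ot(\sigma_0,\tau_0)$, with factors $\psi\to\psi'$ and $\phi\to\phi'$.

The internal wires of $g$ are given by $\sigma_1^{-1}\tau_0$. So $\sigma_1=\tau_0$, and $\delta$ comes from an isomorphism of pairs. By naturality $g=\alpha'\g_{\psi,\phi}$ with $\alpha':\psi\phi\simeq\chi$. The remaining wires show that $\alpha'=(\id_x,\id_z)$.
\end{proof}

\begin{rmk}
General morphisms are not determined by their wirings, which is why we work with atoms and not with a graphical model. Let $\M$ be the properadic UFC of cospans with both legs surjective. Let $\iota,\Delta,\nabla$ be its basic morphisms of types $(1,1),(1,2),(2,1)$. Write $\langle f\,|\,g\rangle$ for $\g(f\ot g)$, with objects standing for their identities, and mark one copy $\iota_*$ of $\iota$. Then
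\[
\bigl\langle\nabla\ot\langle\nabla\,|\,\iota\ot\langle\iota\,|\,\iota_*\rangle\rangle\,\big|\,\iota\ot\langle\Delta\ot\iota\,|\,\Delta\rangle\bigr\rangle,\qquad
\bigl\langle\nabla\ot\langle\nabla\,|\,\iota\ot\iota\rangle\,\big|\,\iota\ot\langle\Delta\ot\langle\iota_*\,|\,\iota\rangle\,|\,\Delta\rangle\bigr\rangle
\]
have the same wiring, once their sources are identified by moving $\iota_*$. On each level, the last box has an incoming strand which comes from no $\g$--box. So it never takes part in a relation (R3). The level through which $\iota_*$ reaches this box is therefore an invariant, and it distinguishes the two morphisms.
\end{rmk}

\subsection{Identities and their actions}
Call a basic object $w$ of $\M^+$ \emph{square} if $w\ot w$ is the source of an atom.

\begin{lem}\label{lem:id}
A basic object $w$ of $\M^+$ is isomorphic to some $I_v$ if and only if
\begin{itemize}
\item[(i)] $w$ is square,
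\item[(ii)] there is no atom from a product of three or more squares to $w$, and
\item[(iii)] every atom with source $w\ot w'$, where $w'$ is basic, has target isomorphic to $w'$.
\end{itemize}
\end{lem}
\begin{proof}
A connected pair with two vertices has one on each level. So $w$ is square if and only if $sw\simeq tw$, and then it has type $(n,n)$ with $n\geq1$. If $n\geq2$, then $\lambda_w$ violates (ii). If $n=1$, a pair made of squares with composite isomorphic to $w$ has only one vertex on each level, since each square has an input and an output. Thus (i) and (ii) say that $w$ is a square of type $(1,1)$.

Each $I_v$ satisfies (iii), since composing with an isomorphism does not change isomorphism classes in $X_1$. Conversely, (iii) applied to $\rho_w:w\ot I_{sw}\to w$ gives $w\simeq I_{sw}$.
\end{proof}

\begin{lem}\label{lem:act}
\mbox{}
\begin{enumerate}
\item An associative atom $I_v\ot I_v\to I_v$ is either $m_v$ or $m_vC$, and these two are distinct.
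\item Let $y=v_1\cdots v_k$ with $k\geq1$. Let $n$ be the multiplication on $I_y$ which is the product of multiplications $n_i\in\{m_{v_i},m_{v_i}C\}$. Let $w$ be basic, and let $a:I_y\ot w\to w$ be an atom with $a(1\ot a)=a(n\ot1)$. Then one of the following holds:
\begin{itemize}
\item[(L)] all $n_i=m_{v_i}$, and $a=\lambda_w(\theta\ot1)$ for some $\theta:y\simeq tw$;
\item[(R)] all $n_i=m_{v_i}C$, and $a=\rho_wC(\theta\ot1)$ for some $\theta:y\simeq sw$.
\end{itemize}
\end{enumerate}
\end{lem}
\begin{proof}
First consider any atom $a:I_y\ot w\to w$. In the corresponding connected pair, each vertex coming from an $I_{v_i}$ lies on exactly one edge. No two of them are adjacent, since they would form a component without $w$. So all of them are adjacent to $w$, and $w$ is alone on its level. The pair is thus isomorphic to $(I_{tw},w)$ or $(w,I_{sw})$, by an isomorphism extending the given identification of $w$. Naturality of $\g$ gives
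\begin{equation}\label{eq:star}
a=\alpha\lambda_w(\theta\ot1)\quad\text{or}\quad a=\alpha\rho_wC(\theta\ot1),\qquad \alpha=(\sigma,\tau)\in\Aut(w).
\end{equation}

(1) Let $n$ be the atom. By \eqref{eq:star} and naturality of $m_v$, one of the associative multiplications $n$ and $nC$ equals $m_v(\beta\ot\beta')$ with $\beta,\beta'\in\Aut(v)$. On the two sides of the associativity equation, the outer output wire has labels $\beta^2$ and $\beta$. The outer input wire has labels $\beta'^{-1}$ and $\beta'^{-2}$. So $\beta=\beta'=1$. The wirings of $m_v$ and $m_vC$ differ.

(2) Assume the first form in \eqref{eq:star}, and compare the wirings of the two morphisms $I_y\ot I_y\ot w\to w$. In $a(1\ot a)$, all outer outputs are wired to the first copy of $I_y$. In $a(n\ot1)$, the one corresponding to $v_i$ is wired to the second copy if $n_i=m_{v_i}C$. Hence all $n_i=m_{v_i}$. The wires from the second copy to the first are then given by $\theta^{-1}\tau\theta$ and by the identity, so $\tau=1$. The outer input wires are given by $\sigma^{-2}$ and $\sigma^{-1}$, so $\sigma=1$. This is (L). The second form reduces to the first by applying $\rev$, and gives (R).
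\end{proof}

\subsection{The reconstruction theorem}

\begin{df}
The \emph{blocks} of $\M$ are the classes of the equivalence relation on letters generated by occurring in the same basic morphism. For a set $S$ of blocks, $\M_S$ is the full subcategory on words whose letters lie in these blocks. With $S^c$ the complementary set, we put $\M^S=\M_S^\op\times\M_{S^c}$.
\end{df}

Every connected chain lies in exactly one of $\M_S$ and $\M_{S^c}$. So $\M\simeq\M_S\times\M_{S^c}$, and the presentation (R1)--(R3) is the disjoint union of the presentations for the two factors. Applying $\rev$ to the first part gives a monoidal equivalence $\rev_S:\M^+\to(\M^S)^+$.

A monoidal functor $F$ induces $F^+$, with $F^+(\phi)=F\phi$ and $F^+(\g_{\psi,\phi})=\g_{F\psi,F\phi}$. A monoidal isomorphism $\eta:F\to G$ induces one from $F^+$ to $G^+$, with components $(\eta_{s\phi},\eta_{t\phi})$. Let $\Eq$ denote the groupoid of monoidal equivalences and monoidal isomorphisms.

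\begin{thm}\label{thm:rec}
For all UFCs $\M$ and $\N$, the functor
\[
\coprod_S\Eq(\M^S,\N)\longrightarrow\Eq(\M^+,\N^+),\qquad F\longmapsto F^+\circ\rev_S,
\]
where $S$ runs through the sets of blocks of $\M$, is an equivalence of groupoids.
\end{thm}
\begin{proof}
Let $\Phi:\M^+\to\N^+$ be a monoidal equivalence. It restricts to an equivalence $X_1(\M)\simeq X_1(\N)$ by Proposition \ref{prop:iso}, and it preserves atoms.

\smallskip\noindent{\sc Objects.}
By Lemma \ref{lem:id}, $\Phi$ and its inverse preserve the objects isomorphic to some $I_x$. Since $x\mapsto I_x$ is fully faithful, we may replace $\Phi$ by an isomorphic functor so that $\Phi(I_x)=I_{Fx}$ for a monoidal equivalence $F:X_0(\M)\to X_0(\N)$.

\smallskip\noindent{\sc Signs.}
For a letter $v$, Lemma \ref{lem:act}(1) shows that $\Phi(m_v)$ is $m_{Fv}$ or $m_{Fv}C$. Call $v$ positive or negative accordingly. By naturality of $m$, the sign depends only on the isomorphism class of $\Phi$.

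Let $w$ be basic. If $w$ has outputs, apply Lemma \ref{lem:act}(2) to $\Phi(\lambda_w)$. The outputs are all positive in case (L), and all negative in case (R). If $w$ has inputs, apply the lemma to $\Phi(\rho_wC)$, which is a left action for the opposite multiplication. The inputs are all positive in case (R), and all negative in case (L).

Suppose that inputs and outputs had different signs. Then $\Phi(\lambda_w)$ and $\Phi(\rho_wC)$ would fall under the same case. As $\Phi$ is fully faithful, we would get $\rho_wC=\lambda_w(\kappa\ot1)$ for an isomorphism $\kappa$. But the internal wires meet the inputs of $w$ on the left, and its outputs on the right. So the sign is constant on blocks. Let $S$ be the set of negative blocks. Replacing $\M$ by $\M^S$ and $\Phi$ by $\Phi\circ\rev_S^{-1}$, we may assume that all letters are positive.

\smallskip\noindent{\sc Morphisms.}
We claim that for each $\phi:x\to y$ there are unique isomorphisms $\theta^s_\phi:Fx\to s\Phi\phi$ and $\theta^t_\phi:Fy\to t\Phi\phi$ with
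\[
\Phi(\lambda_\phi)=\lambda_{\Phi\phi}(\theta^t_\phi\ot1),\qquad
\Phi(\rho_\phi)=\rho_{\Phi\phi}(1\ot\theta^s_\phi).
\]
They are unique because they can be read off the internal wires. Since $\lambda$ and $\rho$ are natural and monoidal, it suffices to prove existence for a basic $w$. For a non--empty side of $w$ this was just shown. Suppose that $tw$ is empty; the other case is symmetric. Then $sw$ is non--empty, and hence so is $s\Phi w$. The atom $\Phi(\lambda_w)$ has basic source, so $t\Phi w$ is empty and $\Phi(\lambda_w)=\alpha\lambda_{\Phi w}$ for an automorphism $\alpha$. This morphism is idempotent, so its wiring gives $\alpha=1$. This proves the claim.

By uniqueness, $\theta^s$ and $\theta^t$ are natural and monoidal in $\phi$, and they are identities for $\phi=I_x$. Define
\[
F\phi=(\theta^t_\phi)^{-1}\circ\Phi\phi\circ\theta^s_\phi:Fx\to Fy.
\]
Transport $\Phi$ along the isomorphisms $(\theta^s_\phi,\theta^t_\phi):F\phi\to\Phi\phi$. We obtain
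\[
\Phi\phi=F\phi,\qquad\Phi(\sigma,\tau)=(F\sigma,F\tau),\qquad
\Phi(\lambda_\phi)=\lambda_{F\phi},\qquad\Phi(\rho_\phi)=\rho_{F\phi},
\]
and the monoidal structure of $\Phi$ is given on sources and targets by that of $F$. For an isomorphism $\sigma$ the two meanings of $F\sigma$ agree, as one sees by applying $\Phi$ to $(\id,\sigma):I_{s\sigma}\to\sigma$.

\smallskip\noindent{\sc Composition.}
For $\phi:x\to y$ and $\psi:y\to z$ we show that
\begin{equation}\label{eq:comp}
F(\psi\phi)=F\psi\,F\phi\quad\text{and}\quad\Phi(\g_{\psi,\phi})=\g_{F\psi,F\phi}.
\end{equation}
This property is stable under isomorphisms and tensor products of pairs, so let $(\psi,\phi)$ be connected. If it is unary, then $\g_{\psi,\phi}$ is some $\lambda_w$ or $\rho_w$, and we are done. Otherwise $y$ is non--empty. Consider the atom $g=\Phi(\g_{\psi,\phi})$. Applying $\Phi$ to \eqref{eq:ass} for $(\psi,I_y,\phi)$, $(I_z,\psi,\phi)$ and $(\psi,\phi,I_x)$ gives
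\begin{align*}
g(\rho_{F\psi}\ot1)&=g(1\ot\lambda_{F\phi}),\\
g(\lambda_{F\psi}\ot1)&=\lambda_{F(\psi\phi)}(1\ot g),\\
g(1\ot\rho_{F\phi})&=\rho_{F(\psi\phi)}(g\ot1).
\end{align*}
In the first equation, consider the wires ending at the inputs of $I_{Fy}$. On the left they are the wires of $g$ ending at the inputs of $F\psi$. On the right they are identity wires from the outputs of $F\phi$. In the second equation, the wires leaving the outputs of $I_{Fz}$ show in the same way that $g$ wires the outputs of $F\psi$ identically to the outer outputs. In the third, the wires ending at the inputs of $I_{Fx}$ show that $g$ wires the outer inputs identically to the inputs of $F\phi$. So $g$ has the wires of $\g_{F\psi,F\phi}$, and Lemma \ref{lem:wire} gives \eqref{eq:comp}.

Thus $F$ is a monoidal functor and $\Phi=F^+$. It induces equivalences on $X_0$ and $X_1$. Since hom--sets are the homotopy fibers of $X_1\to X_0\times X_0$, it is an equivalence. This proves essential surjectivity.

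\smallskip\noindent{\sc Uniqueness.}
The negative blocks of $F^+\circ\rev_S$ are those in $S$. So different $S$ give non--isomorphic equivalences, and it remains to consider a monoidal isomorphism $\eta:F^+\to G^+$. Write $\eta_{I_x}=(\eta_x,\eta_x)$. For $\phi:x\to y$, naturality gives
\[
\eta_\phi\lambda_{F\phi}=\lambda_{G\phi}(\eta_{I_y}\ot\eta_\phi).
\]
The outer output wires show that the target component of $\eta_\phi$ is $\eta_y$. Using $\rho_\phi$, the source component is $\eta_x$. So the $\eta_x$ form a monoidal natural isomorphism $F\to G$, and it is the only one inducing $\eta$.
\end{proof}

\subsection{Consequences and counterexamples}

\begin{cor}\label{cor:fiber}
Let $\M$ and $\N$ be arbitrary monoidal categories, and assume that $\M^+$ is an FC, or only that $\Iso(\M^+)$ is free. Then $\N^+\simeq\M^+$ if and only if $\N$ has tame scalars and $\bar\N\simeq\bar\M^S$ for a set $S$ of blocks of $\bar\M$.
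\end{cor}
\begin{proof}
Combine Theorems \ref{thm:criteria}(1) and \ref{thm:rec}.
\end{proof}

\begin{cor}
Let $\M$ and $\N$ be FCs, and assume that each block of $\M$ has a basic morphism not of type $(1,1)$. Then $\Eq(\M,\N)\simeq\Eq(\M^+,\N^+)$.
\end{cor}
\begin{proof}
For non--empty $S$, the category $\M^S$ has a basic morphism whose target is not basic. So it is not an FC.
\end{proof}

For example, the basic morphisms of $\Surj$ and of $\Corel$ are determined by their types. Hence every monoidal autoequivalence of $\Surj^+$ is uniquely isomorphic to the identity, while $\Corel^+$ has exactly two up to isomorphism.

One might hope that Corollary \ref{cor:fiber} holds with no assumption on $\M^+$, using reversal of a direct factor. This is false.

\begin{prop}
There are monoidal posets $\M$ and $\N$, with no invertible object other than the unit, such that $\M^+\simeq\N^+$, $\M$ has no non--trivial direct product decomposition, and $\N$ is monoidally equivalent neither to $\M$ nor to $\M^\op$.
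\end{prop}
\begin{proof}
Let $P=\{0<1\}$ with $\ot=\max$. For a monoidal poset $Q$, let $Q_\bullet$ be obtained by adjoining a new unit which is comparable to no other element. Put $\M=(P\times P)_\bullet$ and $\N=(P^\op\times P)_\bullet$. As $\M$ has five elements, it is not a non--trivial product. The absorbing object $(1,1)$ is maximal in $\M$, minimal in $\M^\op$, and neither in $\N$.

The groupoids $X_n$ are discrete commutative monoids. Reversing the first coordinate of a chain gives isomorphisms $\beta:X_n(\M)\to X_n(\N)$. By commutativity, $\beta$ takes the source and target of $\g_c$ to those of $\g_{\beta c}$. The assignment $\g_c\mapsto\g_{\beta c}$ is monoidal, so \eqref{eq:ass} need only be checked on generators of the monoid $X_3(\M)$. We take the triples $(0,d)$ and $(d,0)$, where $0$ is the constant chain. For $(0,d)$ the relation is unchanged. For $(d,0)$ it becomes the relation for the reversed triple, with its sides exchanged. This defines a functor $\M^+\to\N^+$, and the same construction gives its inverse.
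\end{proof}

\begin{rmk}
Theorem \ref{thm:rec} also fails for the unital plus construction of \cite[\S1.2]{KM}. Let $\M$ be freely generated by a morphism $a\to b$, and $\N$ by a morphism $a\ot b\to\unit$. These are UFCs with one block, and $\N$ is equivalent neither to $\M$ nor to $\M^\op$. A unital indexing datum for $\M$ is a pair of monoids $A,B$ with a $B$--$A$--bimodule. For $\N$ it is a pair of monoids with a right $A\ot B$--module. Replacing $B$ by $B^\op$ identifies these notions in every monoidal category, so the unital plus constructions are equivalent.
\end{rmk}

\begin{thebibliography}{KM26}

\bibitem[BD98]{BD} J.~C. Baez and J.~Dolan.
Higher--dimensional algebra III: $n$--categories and the algebra of opetopes.
\emph{Adv. Math.} 135 (1998), 145--206.

\bibitem[BH24]{BH} J.~Beardsley and P.~Hackney.
Labelled cospan categories and properads.
\emph{J. Pure Appl. Algebra} 228 (2024).

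\bibitem[BS22]{BS} S.~Barkan and J.~Steinebrunner.
The equifibered approach to $\infty$--properads. arXiv:2211.02576.

\bibitem[Gra76]{Gr} D.~Grayson.
Higher algebraic $K$--theory II (after Daniel Quillen).
In \emph{Algebraic $K$--theory}, Lecture Notes in Math. 551, Springer, 1976, 217--240.

\bibitem[JS91]{JS} A.~Joyal and R.~Street.
The geometry of tensor calculus I.
\emph{Adv. Math.} 88 (1991), 55--112.

\bibitem[KM24]{KM2} R.~M. Kaufmann and M.~Monaco.
Plethysm products, element-- and plus constructions.
\emph{C. R. Math.} 362 (2024), 357--411.

\bibitem[KM26]{KM} R.~M. Kaufmann and M.~Monaco.
Plus constructions, plethysm, and unique factorization categories with applications to graphs and operad--like theories.
\emph{Algebraic Geometry and Physics} (2026).
Statements and section numbers refer to arXiv:2209.06121.

\bibitem[KW17]{KW} R.~M. Kaufmann and B.~C. Ward.
Feynman categories. \emph{Ast\'erisque} 387 (2017).

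\bibitem[KW21]{KW2} R.~M. Kaufmann and B.~C. Ward.
Koszul Feynman categories. arXiv:2108.09251.

\bibitem[Mar08]{Ma} M.~Markl.
Operads and PROPs.
In \emph{Handbook of Algebra}, Vol.~5, Elsevier, 2008, 87--140.

\bibitem[Mon22]{Mo} M.~Monaco.
Calculations for plus constructions. arXiv:2211.04529.

\end{thebibliography}
\end{document}
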